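\documentclass[aps,preprint]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}^{n-1}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\trc}{\operatorname{tr}}

\begin{document}

\title{CONTROLLING WIDTH STATISTICS BY A RETURN WAVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The uniformity of objects and voids can be measured by the distances
found along their medial axes. These axes are unstable, and the known
guarantees assume a small Hausdorff distance between shapes, which a
change of segmentation threshold need not respect. This work shows
that, after a gradual pruning, the joint distribution of position and
width along the axis is a Lipschitz function of a second propagated
wave, measured in the $L^1$ norm. The inequality holds for arbitrary
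closed sets in every dimension $n\ge2$. Because the second wave depends
monotonically on the shape, three consequences follow. The
distribution has uniformly bounded total variation along every growth
process. For every gray-level image, intensity noise of size
$\varepsilon$ changes it by $O(\varepsilon)$, both at almost every
threshold and on average over thresholds. For unions of balls on a
randomly placed grid of spacing $h$, the mean and variance of the void
width are obtained with expected error $O(h^{2n/(n+1)})$. In the plane
no estimator can improve on this order $h^{4/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Cell cultures, granular packings and porous solids all consist of
objects separated by voids, and the widths of these voids say much
about how the structure was formed. Costa, Mutinari and Schubert
\cite{CMS} proposed to measure such widths by letting a wavefront
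travel from the borders. The shocks of the front form the medial axis,
which is pruned according to the arc length between the colliding
border points. The mean $\overline w$ and standard deviation
$\sigma_w$ of the distances along the remaining axis then describe the
agglomerate. The approach applies to curved and branched planar
shapes. It was illustrated on thresholded images of neuronal cells,
without error bounds.

Such bounds matter because medial axes react strongly to small changes
of shape \cite{ABE}. Chazal and Lieutier \cite{CL} obtained stability
by discarding axis points whose nearest border points are close
together. The strongest general result known to us is due to Lieutier
and Wintraecken \cite{LW}. Under a condition excluding critical values
of the distance function, their pruned axis is H\"older continuous
with respect to the Hausdorff distance $d_H$ between shapes. The
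exponent is $1/2$ for the axis as a set and $1/4$ for the axis as a
metric space. Stability with respect to $d_H$ is also known for
diffuse medial axis maps \cite{ZCO} and for boundary measures
\cite{CCM}. Lipschitz bounds hold under smooth deformations of the
ambient space \cite{KLW}, and Voronoi axes of voxelized smooth shapes
are known to converge \cite{YLJ}.

The Hausdorff distance is, however, poorly suited to the errors met in
imaging. Raising the threshold slightly can create an object in the
middle of a void, and replacing a shape by its pixels moves it by the
order of the grid spacing. Even a bound linear in $d_H$ would only
give the middle column of Table~\ref{tab}. The present work replaces
$d_H$ by a weaker, integral distance, which is additive along growing
families of shapes. This leads to the last column of the table. The
first two rows require no hypothesis on the shapes.

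\begin{table}[ht]
\centering
\caption{Change in the width distribution in dimension $n$, at a fixed
pruning scale. The entries are justified in Section III.}\label{tab}
\begin{tabular}{|l||c|c|}
\hline
 & through a bound linear in $d_H$ & this work\\ \hline\hline
total over the insertion of $N$ pixels & $N^{1-1/n}$ & $O(1)$\\ \hline
gray-level noise $\varepsilon$, mean over thresholds &
 $\varepsilon^{1/n}$ & $O(\varepsilon)$\\ \hline
union of balls, random grid of spacing $h$ & $h$ &
 $O(h^{2n/(n+1)})$\\ \hline
\end{tabular}
\end{table}

For the volume-based local thickness \cite{HR}, analogues of the first
two rows are immediate, since the volume covered by inscribed balls is
monotone in the shape. The medial axis has no such monotonicity: its
branches appear, move and vanish as the objects grow.

Several earlier ideas enter the argument. Pruning by the chord between
border points comes from Refs.~\cite{OK,CL}, and detecting the axis
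through the Laplacian of the distance comes from Ref.~\cite{SBTZ}.
Writing an integral over shocks as a volume integral is in the spirit
of Jin and Kohn \cite{JK}, and the integral used here is a smoothed
Hessian measure \cite{CH}. Moreau envelopes of the squared distance
were applied to medial axes in Ref.~\cite{ZCO}. Lemma~\ref{lem:dual}
is a real-variable version of an inequality of Darvas \cite{Darvas}
from K\"ahler geometry. The grid estimate uses a lattice-point bound
of B\'ar\'any and Matou\v{s}ek \cite{BM}.

Section II defines the width distribution and the return wave and
proves the inequality relating them. Section III applies it to growth,
to thresholding and to digitization, and establishes the lower bound.

\section{Methodology}

Let the field of view be the open unit ball $B\subset\R^n$, $n\ge2$.
An \emph{agglomerate} is any closed set $K$ containing the frame
$\R^n\setminus B$, and its complement is the void. Objects are
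analyzed by exchanging the two phases inside $B$. The wavefront
leaving $K$ reaches $x$ at time $d(x)=\operatorname{dist}(x,K)\le1$.
Let $\Pi(x)$ be the set of points of $K$ nearest to $x$. The function
\begin{equation}\label{eq:u}
u(x)=\tfrac12|x|^2-\tfrac12d(x)^2
=\max_{a\in K}\left(a\cdot x-\tfrac12|a|^2\right)
\end{equation}
is convex, and its subdifferential $\partial u(x)$ is the convex hull
of $\Pi(x)$.

The medial axis consists of the points with more than one nearest
point. Three points on a sphere are never collinear, so
$\dim\partial u(x)\ge2$ wherever there are three or more. The set of
such $x$ is countably $(n-2)$-rectifiable \cite{AAC}, and hence null
for the Hausdorff measure $\Hm$, which is length in the plane and area
in space. It therefore suffices to consider the set $M$ of points with
exactly two nearest points $a,b$. On $M$ we write $\ell=|a-b|/2$.

Fix a pruning scale $0<T\le1$ and a smooth nondecreasing function
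$\chi$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. The
\emph{width measure} $\mu_K$, on pairs $(x,r)$ of a position and a
distance, is given by
\begin{equation}\label{eq:mu}
\mu_K(\varphi)=\int_M\varphi\bigl(x,d(x)\bigr)\,
\chi\bigl(\ell(x)/T\bigr)\,d\Hm(x).
\end{equation}
Branches with $\ell\ge T$ count with their full length and those with
$\ell\le T/2$ are removed. Equivalently, $\mu_K$ is an average of
sharply pruned axes over cutoffs between $T/2$ and $T$. With
$m=\mu_K(1)$, the features of Ref.~\cite{CMS} become
\[
\overline w=\mu_K(r)/m,\qquad
\sigma_w^2=\mu_K\bigl((r-\overline w)^2\bigr)/m,\qquad
v=\sigma_w/\overline w .
\]
As in that work, $\sigma_w=0$ for any shape, however curved or
branched, whose distance is constant along the axis.

Width measures are compared in the bounded Lipschitz norm
\[
\|\mu-\mu'\|=\sup\bigl\{|\mu(\varphi)-\mu'(\varphi)|:\
|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\bigr\}.
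\]
This norm controls the whole normalized histogram of $r$. If $m>0$ and
$W_1$ is the Wasserstein distance between the two histograms, then
\begin{equation}\label{eq:features}
|\overline w-\overline w'|\le W_1\le\frac2m\|\mu-\mu'\|,\qquad
|\sigma_w^2-\sigma_w'^{\,2}|\le2W_1 .
\end{equation}
Indeed, a $1$-Lipschitz function of $r\in[0,1]$ can be shifted so that
$|\varphi|\le1$, and then
$|\mu(\varphi)/m-\mu'(\varphi)/m'|\le
(|\mu(\varphi)-\mu'(\varphi)|+|m-m'|)/m$.
When $m'=0$ we take the second histogram to be concentrated at $0$,
and the bound is trivial. The variance is the minimum over $c\in[0,1]$
of the mean of the $2$-Lipschitz function $(r-c)^2$, which gives the
last inequality. Where $\sigma_w>0$, bounds of the same order follow
for $\sigma_w$ and $v$.

Now let every point $x$ emit a second, parabolic wave of initial height
$d(x)^2$. The envelope
\begin{equation}\label{eq:g}
g_K(z)=\max_x\bigl\{d(x)^2-2|x-z|^2\bigr\}
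\end{equation}
will be called the \emph{return wave}. Taking $x=z$, and using
$d(x)\le d(z)+|x-z|$, we get $d^2\le g_K\le2d^2$. Thus $g_K$ vanishes
on $K$, and
\begin{equation}\label{eq:E}
0\le\En(K):=\int g_K\,dz\le2|B|,\qquad
K\subset K'\ \Longrightarrow\ g_K\ge g_{K'} .
\end{equation}
Since $|g_K-g_{K'}|\le2d_H(K,K')$, the $L^1$ distance between return
waves is weaker than the Hausdorff distance. The main result is that
it still controls the width measure. Throughout, $C$ denotes constants
depending only on $n$ and $\chi$.

\begin{theorem}\label{thm:main}
The width measure of every agglomerate is finite. For any two
agglomerates $K$ and $K'$,
\[
\|\mu_K-\mu_{K'}\|\le C_T\int|g_K-g_{K'}|\,dz,\qquad C_T=C\,T^{-5}.
\]
\end{theorem}

The proof has three steps. The integral over the axis is written as a
limit of volume integrals. The variation of these integrals is then
estimated, and the resulting bound is converted into a bound in terms
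of return waves.

For the first step, put $\omega(q)=\chi(\sqrt q/T)$ for $q\ge0$ and
$\omega(q)=0$ for $q<0$, and define
\[
\psi(q)=\frac1\pi\int_\R\omega'(q-s^2)\,ds .
\]
This function is smooth and vanishes for $q\le T^2/4$. It satisfies
\begin{equation}\label{eq:abel}
\int_{-\ell}^{\ell}\psi(\ell^2-s^2)\,ds=\chi(\ell/T),\qquad
|\psi^{(k)}|\le C\,T^{-2k-1}\quad(k=0,1,2).
\end{equation}
The identity is Abel's inversion: in polar coordinates its left side
is $\pi^{-1}\int_{\R^2}\omega'(\ell^2-|y|^2)\,dy=\omega(\ell^2)$. The
bounds hold because $|\omega^{(k+1)}|\le CT^{-2k-2}$, and because the
set of $s$ with $0\le q-s^2\le T^2$ has length at most $2T$.

Call a smooth, compactly supported function $f$ \emph{admissible} if
$0\le f\le1/2$, $|\nabla f|\le1$ and the matrix $A=\Id-D^2f$ is
positive semidefinite. Admissible functions form a convex set. Fix a
smooth test function $\varphi$ with $|\varphi|\le1$ and
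$|\nabla\varphi|\le1$, and set
\begin{equation}\label{eq:J}
Q=2f-|\nabla f|^2,\qquad
J(f)=\int\varphi\bigl(x,\sqrt{2f}\bigr)\,\psi(Q)\,\trc A\;dx .
\end{equation}
Let $\kappa$ be a smooth radial probability density supported in $B$,
and let $\kappa_\eta(x)=\eta^{-n}\kappa(x/\eta)$ for $0<\eta\le1$. By
Eq.~\eqref{eq:u}, the function $f^\eta=\kappa_\eta*(d^2/2)$ is
admissible, with $\trc A=\kappa_\eta*\Delta u$. Here $\Delta u$ is a
nonnegative, locally finite measure. We write $Q^\eta$ for the
corresponding $Q$.

\begin{lemma}\label{lem:limit}
The measure $\mu_K$ is finite. As $\eta\to0$, we have
$J(f^\eta)\to\mu_K(\varphi)$ and $\int|Q^\eta|\,dx\to0$.
\end{lemma}

\begin{proof}
Let $G_\eta=\varphi(x,\sqrt{2f^\eta})\,\psi(Q^\eta)$, so that
$J(f^\eta)=\int(\kappa_\eta*G_\eta)\,d(\Delta u)$. The integrand is
uniformly bounded and supported in $3B$, so it is enough to find its
pointwise limit. We use that $\nabla(d^2/2)(y)=y-p$ whenever
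$\Pi(y)=\{p\}$, which is the case almost everywhere. We also use that,
as $y\to x$, nearest points of $y$ can accumulate only in $\Pi(x)$.

If $\Pi(x)=\{a\}$, then $Q^\eta\to d(x)^2-|x-a|^2=0$ uniformly on the
ball of radius $\eta$ about $x$. Hence $\kappa_\eta*G_\eta(x)\to0$.
Dominated convergence also gives $\int|Q^\eta|\to0$.

Suppose that $\Pi(x)=\{a,b\}$, and let $o=(a+b)/2$ and
$\nu=(a-b)/(2\ell)$. A nearest point $p$ of $x+\eta z$ satisfies
$|x+\eta z-p|\le|x+\eta z-a|$ and $|x-p|\ge|x-a|$, so
$(p-a)\cdot z\ge0$. Therefore $p\to a$ if $z\cdot\nu>0$, and likewise
$p\to b$ if $z\cdot\nu<0$. With $F(t)=\int_{y\cdot\nu<t}\kappa(y)\,dy$
it follows that
\[
\nabla f^\eta(x+\eta z)\to x-o-s(z)\,\nu,\qquad
s(z)=\ell\,\bigl(2F(z\cdot\nu)-1\bigr).
\]
Since $x-o\perp\nu$ and $d(x)^2=|x-o|^2+\ell^2$, we obtain
$Q^\eta(x+\eta z)\to\ell^2-s(z)^2$. When $z$ has density $\kappa$, the
variable $s(z)$ is uniform on $[-\ell,\ell]$. By Eq.~\eqref{eq:abel},
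\[
\kappa_\eta*G_\eta(x)\to
\varphi\bigl(x,d(x)\bigr)\,\frac{\chi(\ell/T)}{2\ell}.
\]

The same argument shows that $x$ is a jump point of $\nabla u$, with
one-sided values $a,b$ and normal $\nu$. The gradient of a convex
function has locally bounded variation. Its derivative therefore
vanishes on $\Hm$-null sets and equals $(a-b)\otimes\nu\,\Hm$ on the
jump set (Ref.~\cite{AFP}, Secs.~3.7 and 3.9). So the points with
three or more nearest points do not contribute, and
$\Delta u=2\ell\,\Hm$ on $M$. This gives the stated limit, as well as
$m\le\Delta u(B)/T<\infty$.
\end{proof}

For the second step, let $f_0,f_1$ be admissible. Put $\zeta=f_1-f_0$
and $f_t=f_0+t\zeta$, with corresponding $A_t$ and $Q_t$, and define
\[
\Gamma(f_0,f_1)=\max_{0\le t\le1}\int|\zeta|\,\det(\Id+A_t)\,dx .
\]
Although $J$ involves second derivatives, its variation can be bounded
by this weighted integral of $|\zeta|$.

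\begin{lemma}\label{lem:var}
$\displaystyle|J(f_1)-J(f_0)|\le C\,T^{-5}
\Bigl[\Gamma(f_0,f_1)+\int\bigl(|Q_0|+|Q_1|\bigr)\,dx\Bigr].$
\end{lemma}

\begin{proof}
Write $\Phi(x,f)=\varphi(x,\sqrt{2f})$ and
$L(x,f,p)=\Phi\,\psi(2f-|p|^2)$. The function $L$ is smooth, because
it vanishes for $2f\le T^2/4$. We evaluate everything at $f=f_t$,
$p=\nabla f_t$, and write $\nabla\Phi=\Phi_x+\Phi_fp$. From
$L_f=\Phi_f\psi+2\Phi\psi'$ and $L_p=-2\Phi\psi'p$ we get
\begin{equation}\label{eq:cancel}
L_x+L_f\,p+L_p=\psi\,\nabla\Phi .
\end{equation}
Differentiation gives
\[
\frac{d}{dt}J(f_t)=\int\bigl[(L_f\zeta+L_p\cdot\nabla\zeta)\trc A
-L\,\Delta\zeta\bigr]dx .
\]
Integrating by parts, the last term contributes
$\int(L_x+L_fp+L_p-AL_p)\cdot\nabla\zeta$. With $S=(\trc A)\,\Id-A$
and Eq.~\eqref{eq:cancel}, we find
\[
\frac{d}{dt}J(f_t)=\int\bigl[\zeta L_f\trc A+SL_p\cdot\nabla\zeta
+\psi\,\nabla\Phi\cdot\nabla\zeta\bigr]dx .
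\]
The matrix $S$ is divergence free \cite{Reilly}, since
$\sum_j\partial_jS_{ij}=-\partial_i\Delta f+\partial_i\Delta f=0$. The
middle term can thus be integrated by parts without producing third
derivatives. Let $e_1,e_2$ be the first two elementary symmetric
functions of the eigenvalues $\lambda_i\ge0$ of $A$. Using
\[
Dp=\Id-A,\qquad\nabla Q=2Ap,\qquad\trc S=(n-1)e_1,\qquad
\trc(SA)=2e_2,
\]
we arrive at
\begin{equation}\label{eq:firstvar}
\frac{d}{dt}J(f_t)=\int\zeta\,Z\,dx
+\int\psi(Q_t)\,\nabla\Phi\cdot\nabla\zeta\,dx,
\end{equation}
where
\[
Z=(\Phi_f\psi+2n\Phi\psi')\,e_1+2\psi'\,Sp\cdot\nabla\Phi
-4\Phi\psi'e_2+4\Phi\psi''\,Sp\cdot Ap .
\]

Both integrands vanish unless $Q_t\ge T^2/4$. In that case
$\sqrt{2f}\ge\max(T/2,|p|)$, so $|\Phi_f|\le2/T$ and
$|\nabla\Phi|\le2$. The eigenvalues of $S$ lie in $[0,e_1]$. Those of
$SA$ are $\lambda_i\sum_{j\ne i}\lambda_j$ and lie in $[0,e_2]$. Since
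$|p|\le1$, Eq.~\eqref{eq:abel} yields
\[
|Z|\le C\,T^{-5}(e_1+e_2)\le C\,T^{-5}\det(\Id+A).
\]
The first integral in Eq.~\eqref{eq:firstvar} is therefore at most
$CT^{-5}\Gamma$ in absolute value.

The second is at most $CT^{-3}\int|Q_t|$, because $\psi(0)=0$ and
$|\nabla\zeta|\le2$. Finally,
\[
Q_t=(1-t)Q_0+tQ_1+t(1-t)|\nabla\zeta|^2,\qquad
\int|\nabla\zeta|^2=\int\zeta\,(\trc A_1-\trc A_0)\le2\Gamma .
\]
Integration over $t$ completes the proof.
\end{proof}

The third step uses the fact that $\det(\Id+A)$ is the Jacobian of a
Legendre transformation, and that this transformation produces the
return wave. The argument adapts the comparison of metrics in
Theorem 3 of Ref.~\cite{Darvas}.

\begin{lemma}\label{lem:dual}
If $f_0^\eta,f_1^\eta$ come from agglomerates $K_0,K_1$, then
\[
\limsup_{\eta\to0}\Gamma(f_0^\eta,f_1^\eta)\le
2^{2n-1}(n+1)\int|g_{K_0}-g_{K_1}|\,dz .
\]
\end{lemma}

\begin{proof}
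Write $V^*(y)=\sup_x\{x\cdot y-V(x)\}$. First consider smooth convex
functions $V_0\le V_1$ that equal $|x|^2$ outside a compact set, with
$D^2V_1\ge\Id$. Put $V_s=(1-s)V_0+sV_1$ and
\[
k(s)=\int(V_1-V_0)\det D^2V_s\,dx .
\]
For $0<s\le1$ the map $\nabla V_s$ is a diffeomorphism of $\R^n$, and
$\partial_sV_s^*(y)=-(V_1-V_0)(x)$ at $y=\nabla V_s(x)$. Changing
variables gives $k(s)=-\int\partial_sV_s^*\,dy$, so that
$\int_0^1k\,ds=\int(V_0^*-V_1^*)\,dy$. As a supremum of affine
functions of $s$, the value $V_s^*(y)$ is convex in $s$. Hence the
polynomial $k$ is nonincreasing on $[0,1]$. Also
$D^2V_s\ge(1-s)D^2V_0$, so $k(s)\ge(1-s)^nk(0)$. Altogether,
\begin{equation}\label{eq:k}
k(1)\le k(0)\le(n+1)\int(V_0^*-V_1^*)\,dy .
\end{equation}

Now let $U_i=|x|^2-d_i^2/2$, where $d_i$ is the distance to $K_i$. By
Eq.~\eqref{eq:g},
\begin{equation}\label{eq:leg}
U_i^*(2z)=|z|^2+\tfrac12\,g_{K_i}(z).
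\end{equation}
Let $P$ be the largest convex function below both $U_0$ and $U_1$, so
that $P^*=\max(U_0^*,U_1^*)$. For $x_0\notin B$ the affine function
$|x|^2-|x-x_0|^2$ lies below both, since $d_i(x)\le|x-x_0|$. Thus
$P=|x|^2$ outside $B$.

Convolve $P,U_0,U_1$ with $\kappa_\eta$ and subtract the constant
$\int|y|^2\kappa_\eta\,dy$. This gives smooth convex functions
$\tilde P\le\tilde U_i=|x|^2-f_i^\eta$, equal to $|x|^2$ outside $2B$,
with $D^2\tilde U_i=\Id+A_i$. Let $\tilde U=(\tilde U_0+\tilde U_1)/2$.
Then $|\zeta|\le2(\tilde U-\tilde P)$ and $\Id+A_t\le2D^2\tilde U$.
Apply the first inequality of Eq.~\eqref{eq:k} to
$(\tilde P,\tilde U)$, and the second to each pair
$(\tilde P,\tilde U_i)$:
\begin{align*}
\Gamma&\le2^{n+1}\int(\tilde U-\tilde P)\det D^2\tilde U
\le2^{n+1}\int(\tilde U-\tilde P)\det D^2\tilde P\\
&=2^n\sum_{i=0,1}\int(\tilde U_i-\tilde P)\det D^2\tilde P
\le2^n(n+1)\int\bigl(2\tilde P^*-\tilde U_0^*-\tilde U_1^*\bigr).
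\end{align*}
As $\eta\to0$ the three functions converge uniformly, and so do their
transforms, which all equal $|y|^2/4$ outside $4B$. The last integral
therefore tends to $\int|U_0^*-U_1^*|\,dy$. By Eq.~\eqref{eq:leg} this
equals $2^{n-1}\int|g_{K_0}-g_{K_1}|\,dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:var} to the functions $f^\eta$ of $K$ and $K'$,
and let $\eta\to0$. Lemmas~\ref{lem:limit} and \ref{lem:dual} give the
required bound on $|\mu_K(\varphi)-\mu_{K'}(\varphi)|$. Smooth test
functions suffice, because any bounded Lipschitz function is a uniform
limit of smooth ones with the same bounds.
\end{proof}

The pruning has to be gradual for such an inequality to hold. With a
sharp cutoff $\ell\ge T$, the whole axis of an annular void of
half-width $T$ disappears under an arbitrarily small narrowing.

\section{Application to Growing and Imaged Agglomerates}

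Consider first an agglomerate that grows. Objects may nucleate, swell,
merge and roughen in any order, as long as no material is removed.

\begin{theorem}\label{thm:growth}
For any agglomerates $K_0\subset K_1\subset\dots\subset K_N$,
\[
\sum_{j=1}^N\|\mu_{K_j}-\mu_{K_{j-1}}\|\le
C_T\bigl[\En(K_0)-\En(K_N)\bigr]\le2|B|\,C_T .
\]
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:E},
$\int|g_{K_j}-g_{K_{j-1}}|=\En(K_{j-1})-\En(K_j)$. Apply
Theorem~\ref{thm:main} and add the results.
\end{proof}

In particular, at most $2|B|C_T/\alpha$ steps can change the measure
by more than $\alpha$, however long the process. By comparison, if the
$N\sim h^{-n}$ points of a grid of spacing $h$ in $B/2$ are inserted
one at a time, each step has $d_H\ge h$. The Hausdorff distances then
add up to at least the order $N^{1-1/n}$.

The arc-length pruning of Ref.~\cite{CMS} does not have this property
in the continuum. In a square void of side much larger than $T$, it
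removes the diagonal points with $d<T/2$. Attach to one corner a thin
dead-end channel longer than $T$, coiled inside a tiny neighborhood of
that corner. The points of the adjacent diagonal with $T/4\le d<T/2$
keep their nearest points, but are now retained. One can fill the
channel, pass to a slightly smaller square with a new channel, and
repeat. The voids decrease, and every step changes the length measure
of the pruned axis by an amount bounded away from zero.

Thresholding a gray-level image is also a growth process. For an
arbitrary intensity function $I:B\to\R$, let $K_t$ be the union of the
frame and the closure of $\{I\le t\}$, and let $\mu_t$ be its width
measure. Define $K_t'$ and $\mu_t'$ in the same way for a second image
$I'$.

\begin{theorem}\label{thm:gray}
If $\sup|I-I'|\le\varepsilon$, then
\[
\int_\R\|\mu_t-\mu_t'\|\,dt\le4|B|\,C_T\,\varepsilon .
\]
Moreover, for each $\alpha>0$ there is a set of thresholds of measure
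at most $\alpha$, depending only on $I$ and $\alpha$, outside which
\[
\|\mu_t-\mu_t'\|\le12|B|\,C_T\,\varepsilon/\alpha
\]
holds for all $\varepsilon>0$ and all such $I'$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:growth}, both families are continuous in $t$
outside a countable set, so the integrand is measurable. Both $K_t$
and $K_t'$ lie between $K_{t-\varepsilon}$ and $K_{t+\varepsilon}$.
Theorem~\ref{thm:main} and Eq.~\eqref{eq:E} give
\[
\|\mu_t-\mu_t'\|\le
C_T\bigl[\En(K_{t-\varepsilon})-\En(K_{t+\varepsilon})\bigr]
\le C_T\,\tau\bigl([t-\varepsilon,t+\varepsilon]\bigr),
\]
where $\tau$ is the Stieltjes measure of the nondecreasing function
$-\En(K_t)$. Its total mass is at most $2|B|$, and integration in $t$
proves the first claim. By the Hardy--Littlewood inequality, the
maximal function
$\sup_{\varepsilon>0}\tau([t-\varepsilon,t+\varepsilon])/(2\varepsilon)$
exceeds $6|B|/\alpha$ only on a set of measure at most $\alpha$. This
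proves the second claim.
\end{proof}

No assumption is made on contrast, on smoothness or on changes of
topology. The theorem also removes the need to select one threshold,
since the pooled measure $\int_{t_1}^{t_2}\mu_t\,dt$ is a Lipschitz
function of the image. The order $\varepsilon$ is optimal. For
$I=1/4-\bigl||x|-1/2\bigr|$, $I'=I+\varepsilon$ and $T\le1/8$, the
mean widths differ by exactly $\varepsilon$ at every threshold in
$[\varepsilon,1/8]$.

This order cannot be reached through $d_H(K_t,K_t')$. Let $I$ take the
values $\varepsilon,2\varepsilon,\dots,1$ at $1/\varepsilon$ points of
$B/2$ whose spacing is of order $\varepsilon^{1/n}$, and the value $2$
elsewhere. For $I'=I+\varepsilon$, the sets $K_t$ and $K_t'$ differ by
one of these points at every $t\in[\varepsilon,1]$.

We turn to spatial quantization. The specimen is placed at random with
respect to the grid, so the pixel centers form the lattice
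$\Lambda=hR(\mathbb Z^n+\xi)$. Here $R$ is a uniform rotation and
$\xi$ is an independent uniform point of $[0,1)^n$. The binary image
determines the agglomerate
\[
K^h=(K\cap\Lambda)\cup(\R^n\setminus B),
\]
and $\mu_{K^h}$ is taken as the estimate of $\mu_K$. Apart from the
pieces generated by the frame, the axis of $K^h$ consists of faces of
an ordinary Voronoi diagram, on each of which $\ell$ is constant. In
the plane, an edge contributes the elementary integral
$\chi(\ell/T)\int(\ell^2+s^2)^{k/2}\,ds$ to $\mu_{K^h}(r^k)$, where $s$
is measured along the edge from the midpoint of its two sites. Neither
contour smoothing nor the return wave has to be computed.

\begin{theorem}\label{thm:grid}
Let the agglomerate $K$ be a union of closed balls of radius
$\rho\le1$, and let $h\le\rho/\sqrt n$. Then
\[
\mathbb E\,\|\mu_{K^h}-\mu_K\|\le
C\,T^{-5}\rho^{-(n-1)/(n+1)}\,h^{2n/(n+1)} .
\]
If $m>0$, the expected errors in $\overline w$, in $\sigma_w^2$ and in
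the histogram are of the same order in $h$, by
Eq.~\eqref{eq:features}.
\end{theorem}

The balls may overlap and may be infinite in number, so larger radii
are included. The void may have cusps and arbitrarily narrow necks.

\begin{proof}
Put $s_0=\rho^{-(n-1)/(n+1)}h^{2n/(n+1)}$. Since $K^h\subset K$, we
have $g_{K^h}\ge g_K$, and both vanish outside $B$. By
Theorem~\ref{thm:main} it suffices to show that
$\mathbb E[g_{K^h}(z)-g_K(z)]\le Cs_0$ for each $z\in B$.

Let $x_0$ attain the maximum in Eq.~\eqref{eq:g} for $K$. It minimizes
$u(x)+|x|^2/2-2z\cdot x$, so $2z-x_0\in\partial u(x_0)$. Write $2z-x_0$
as a finite convex combination $\sum\beta_ia_i$ of points
$a_i\in\Pi(x_0)$. These choices do not depend on $\Lambda$. For any
points $p_i\in K^h$ and any $x=x_0+y$,
\begin{align*}
\operatorname{dist}(x,K^h)^2-2|x-z|^2
&\le\sum\beta_i|x-p_i|^2-2|x-z|^2\\
&=\sum\beta_i|x_0-p_i|^2-2|x_0-z|^2
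+2y\cdot\sum\beta_i(a_i-p_i)-|y|^2 .
\end{align*}
The last two terms add up to at most $\sum\beta_i|a_i-p_i|^2$.
Subtracting $g_K(z)=\sum\beta_i|x_0-a_i|^2-2|x_0-z|^2$, we obtain
\begin{equation}\label{eq:cap}
g_{K^h}(z)-g_K(z)\le2\sum\beta_i
\bigl[(p_i-a_i)\cdot(a_i-x_0)+|p_i-a_i|^2\bigr].
\end{equation}

Every closed ball of diameter $\sqrt n\,h$ meets $\Lambda$. If
$d(x_0)=0$, then $a_i=x_0$ lies in such a ball contained in $K$. The
bracket can then be made at most $nh^2\le ns_0$.

Otherwise, let $\nu_i=(a_i-x_0)/d(x_0)$. A ball of radius $\rho$ in
$K$ that contains $a_i$ avoids the open ball of radius $d(x_0)$ about
$x_0$, so its center is $a_i+\rho\nu_i$. A point $p$ of this ball at
height $s=(p-a_i)\cdot\nu_i$ satisfies $|p-a_i|^2\le2\rho s$. Choose
for $p_i$ a lattice point of the ball with the least height $s_i$. Then
$s_i\le\sqrt n\,h\le\rho$, and the bracket in Eq.~\eqref{eq:cap} is at
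most $3s_i$.

A fixed convex body of volume $V$ misses $\Lambda$ with probability at
most $Ch^n/V$ \cite{BM}. (The cited bound is stated for $V/h^n$ above
a constant depending on $n$. Enlarging $C$ covers the other values.)
The cap of height $s\le\rho$ contains a cone of height $s$ and base
radius $\sqrt{\rho s}$. Its volume is therefore at least
$\rho^{(n-1)/2}s^{(n+1)/2}/C$, and
\[
\mathbb E\,s_i=\int_0^\rho\mathbb P(s_i>s)\,ds\le
\int_0^\infty\min\bigl\{1,\,C(s_0/s)^{(n+1)/2}\bigr\}\,ds\le Cs_0,
\]
because $n\ge2$. Substitution in Eq.~\eqref{eq:cap} finishes the
proof.
\end{proof}

The error is thus of smaller order than one pixel, namely $h^{4/3}$ in
the plane and $h^{3/2}$ in space. In the planar setting of
Ref.~\cite{CMS}, no other processing of the binary image does better.

\begin{theorem}\label{thm:lower}
Let $n=2$ and $T\le1/8$. There is $c>0$ such that the following holds
for all sufficiently small $h$. Every estimator of $\overline w$ based
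on $(\Lambda,K\cap\Lambda)$ has expected error at least $c\,h^{4/3}$
for some agglomerate that is a union of discs of radius $1/8$ and has
$m\ge1$. The same is true for $\sigma_w^2$.
\end{theorem}

\begin{proof}
Let $K_0=\{1/4\le|x|\le1/2\}\cup\{|x|\ge3/4\}$. Its void consists of a
disc, whose axis is a single point, and an annulus of half-width
$1/8$. Hence its mass is $m_0=5\pi/4$, with $\overline w=1/8$ and
$\sigma_w=0$.

For small $\delta>0$, form $K_1$ by adding the closed disc of radius
$1/8$ centered at $y_\delta=(3/8-\delta,0)$. The set $K_1\setminus K_0$
is a lens in the central void. It has depth $\delta$ and area
$O(\delta^{3/2})$, and lies within $O(\sqrt\delta)$ of $(1/4,0)$. The
new part of the axis is the portion of the ellipse
$|x|+|x-y_\delta|=3/8$ inside that void. In polar coordinates, with
$|\vartheta|\le\pi$, this ellipse is
\[
|x|=\frac{\delta\,(3/4-\delta)}
{2\,[\,3/8-(3/8-\delta)\cos\vartheta\,]}\ \ge\ \frac\delta2 .
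\]
One nearest point is $(\cos\vartheta,\sin\vartheta)/4$ and the other
lies in the closure of the lens. Thus
$\ell=\frac14|\sin(\vartheta/2)|+O(\sqrt\delta)$.

For small $\delta$, the arc $|\vartheta|\ge\pi/2$ has $\ell>1/8\ge T$
and length at least $\pi\delta/2$. The added mass $m_1$ therefore lies
between $\pi\delta/2$ and an absolute constant. Any new point of
positive weight has $|\vartheta|\ge T$. This forces
$|x|=O(\delta/T^2)$, and so $d=1/4-|x|\ge3/16$. Consequently $K_1$
satisfies
\[
\overline w-\frac18\ge\frac{m_1}{16(m_0+m_1)}\ge c'\delta,\qquad
\sigma_w^2\ge\frac{m_0m_1}{256(m_0+m_1)^2}\ge c'\delta
\]
with an absolute constant $c'>0$.

The expected number of lattice points in the lens is its area divided
by $h^2$. Take $\delta$ to be a small multiple of $h^{4/3}$, so that
this number is at most $1/2$. With probability at least $1/2$ the two
agglomerates then produce identical images. On that event the two
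errors of any estimator add up to at least $c'\delta$. One of the two
expected errors is therefore at least $c'\delta/4$.
\end{proof}

The same example shows why a second wave is needed. The two squared
distance transforms differ by $O(\delta)$, and only inside the
ellipse, whose area is $O(\sqrt\delta)$. Their $L^1$ distance is thus
$O(\delta^{3/2})$, whereas the masses differ by at least $\pi\delta/2$.
Theorem~\ref{thm:main} would be false with $d^2$ in place of $g_K$.

\section{Concluding Remarks}

Replacing arc-length pruning by a gradual pruning in the chord makes
the width statistics of Ref.~\cite{CMS} provably stable, in every
dimension and for arbitrary closed shapes. A single inequality bounds
the change of the whole distribution by the integrated change of a
monotone quantity, the return wave. It yields bounded variation under
growth, linear response to gray-level noise, and sub-pixel accuracy of
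an order that is optimal in the plane.

The results have limits. They concern the axis as a measure and,
unlike those of Ref.~\cite{LW}, say nothing about its connectivity.
The factor $T^{-5}$ has not been optimized, and no numerical
experiments are reported, so the size of the errors at practical
resolutions remains to be determined. The noise in
Theorem~\ref{thm:gray} must be uniformly small, which excludes
isolated outliers of large amplitude. Optimality of the grid exponent
is proved only for $n=2$. Finally, an exactly round filament in space
has an axis of zero area and receives no weight. Replacing $\trc A$ in
Eq.~\eqref{eq:J} by higher symmetric functions of $A$ is a natural way
to try to include such structures.

\end{document}
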